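# Woeginger's Hiking Problem by a Single Merge Rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $n$ hikers approves an interval of group sizes. Constantinescu, Lenzner, Reiffenhäuser, Schmand and Varricchio showed that in $O(n^5)$ time one can partition the hikers so that everyone approves the size of their group, or report that this is impossible. We give a short, self-contained proof based on a different algorithm. It fills a three-index table by one merge rule, and its analysis needs neither a normal form for solutions nor partially filled groups. As a by-product, the running time can be lowered to $O(n^4\log^2 n)$.

## 1. Introduction

There are $n$ agents. Agent $i$ approves the group sizes in an integer interval $[\ell_i,r_i]\subseteq[1,n]$. A partition of a set of agents into groups is *wonderful* if every agent approves the size of its own group. Woeginger [7] asked whether the existence of a wonderful partition can be decided in polynomial time.

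**Theorem 1** (Constantinescu et al. [3]). *In $O(n^5)$ time one can decide whether a wonderful partition exists, and compute one if so.*

**Previous work.** To my knowledge, [3] gives the only published proof and the best published bound. It adapts a dynamic program of Even et al. [5] for capacitated rectangle stabbing, which builds on Baptiste [2]. The proof in [3] has three stages.

1. Repeated exchanges put a solution into an earliest-due-date normal form. A lexicographic potential shows that the exchanges terminate.
2. A solution in normal form is decomposed around the agent with the largest right endpoint.
3. The decomposition separates that agent from the rest of its group, so the subproblems are generalized to contain a partially filled group. This gives a table with four indices, the fourth being that group's occupancy. There are three kinds of transition: skip an agent, add it to the partial group, or open a new group.

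**What is new.** We prove Theorem 1 without these stages.

- The table has three indices and one kind of transition, so it has $O(n^3)$ entries instead of $\Theta(n^4)$.
- Each accepted entry certifies an ordinary wonderful partition, with all groups full.
- A hypothetical solution is never rearranged. We use it only to count how many agents it places in groups of each size.

Section 2 is the entire proof and uses no outside result. Section 3, which is not needed for Theorem 1, shows that the new recurrence can be evaluated in $O(n^4\log^2 n)$ time.

**Borrowed ideas.** Sorting agents by right endpoint and selecting them by left endpoint comes from [2, 3, 5]. The merging process in Lemma 3 follows the pattern of "pool adjacent violators" [1]. A similar monotone stack is a folklore way to test a *given* list of group sizes, as in the olympiad task *Teams* [6]. Here the sizes are unknown, and the stack appears only in the analysis.

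## 2. Proof of Theorem 1

### The algorithm

Call $r_i$ the *deadline* of agent $i$. So that the lists below never run out, add $n+1$ dummy agents with interval $[s,\infty]$ for each $s\in[1,n]$. Fix an order of all agents by increasing deadline. Break ties by increasing left endpoint, and remaining ties arbitrarily.

For $1\le a\le b\le n$ and $0\le m\le n$, define:

- $L(a,b)$, the ordered list of agents whose left endpoint lies in $[a,b]$;
- $F(a,b,m)$, the set of the first $m$ agents of this list;
- $d(a,b,m)$, the deadline of the next agent, that is, the $(m+1)$-st.

Dummies come last, so $F(1,n,n)$ is the set of real agents.

The algorithm *accepts* the triples generated by the following two rules.

> **Start.** Accept $(s,s,m)$ if $m\in[0,n]$ is a multiple of $s$.
>
> **Merge.** Accept $(a,b,p+q)$ if $(a,x,p)$ and $(x+1,b,q)$ are accepted, $p+q\le n$, and
> $$b\;\le\; d(a,x,p)\;\le\; d(x+1,b,q). \tag{1}$$

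As usual, $\infty\le\infty$. The algorithm answers "yes" if and only if $(1,n,n)$ is accepted.

### Correctness

**Lemma 2.** *If $(a,b,m)$ is accepted, then $F(a,b,m)$ has a wonderful partition with all group sizes in $[a,b]$.*

*Proof.* We use induction on $b-a$. For Start, every agent of $L(s,s)$ approves $s$, so any partition into groups of size $s$ works.

For Merge, put
$$U=F(a,x,p),\qquad V=F(x+1,b,q),\qquad W=F(a,b,p+q).$$
Let $u$ be the next agent after $U$ in $L(a,x)$, and let $v$ be the next agent after $V$ in $L(x+1,b)$. By (1) and the tie-breaking rule, $u$ precedes $v$. So all predecessors of $u$ in $L(a,b)$ lie in $U\cup V$. There are therefore at most $p+q$ of them, and they all belong to $W$. In particular, $U\subseteq W$.

Call the members of $W\setminus(U\cup V)$ *newcomers*. A newcomer $w$ cannot lie in $L(x+1,b)$: it would come after all of $V$, and then $W$ would contain the $p+q+1$ agents of $U\cup V\cup\{w\}$. So $w$ lies in $L(a,x)$, at or after $u$. Hence $\ell_w\le x$ and, by (1), $r_w\ge r_u\ge b$. Thus every newcomer approves every size in $[x+1,b]$.

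Take the partitions of $U$ and $V$ given by induction. Since $|W|=|U\cup V|$ and $U\subseteq W$, there are exactly $|V\setminus W|$ newcomers. Let them take the places of the agents of $V\setminus W$. These places are in groups with sizes in $[x+1,b]$, so the result is the required partition of $W$. ∎

**Lemma 3.** *If the real agents have a wonderful partition, then $(1,n,n)$ is accepted.*

*Proof.* Fix such a partition. For an interval $I=[a,b]$, let $y(I)$ be the number of agents whose group size lies in $I$. Write $d(I)=d(a,b,y(I))$, and call $I$ *accepted* if $(a,b,y(I))$ is accepted. Every interval $[s,s]$ is accepted by Start. Moreover,
$$d([a,b])>b. \tag{2}$$
Otherwise the first $y(I)+1$ agents of $L(a,b)$ would be real and approve only sizes in $I$, contradicting the definition of $y(I)$.

We show by induction on $b$ that $[1,b]$ can be cut into accepted intervals $I_1,\dots,I_k$, listed from left to right, with
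$$d(I_1)>d(I_2)>\dots>d(I_k). \tag{3}$$
For $b=1$, take $[1,1]$. For $b>1$, take the intervals for $b-1$. By (2) and (3), each of these old intervals $I$ has $d(I)\ge b$. Append $[b,b]$. As long as there are at least two intervals and the last two, $I$ and $J$, satisfy $d(I)\le d(J)$, replace them by their union. At each such step $I$ is an old interval and $J$ ends at $b$, so (1) holds. Since $y(I\cup J)=y(I)+y(J)\le n$, the union is accepted by Merge. When the process stops, (3) holds.

For $b=n$, inequality (2) gives $d(I_k)=\infty$, so (3) forces $k=1$. Thus $[1,n]$ is accepted, and $y([1,n])=n$. ∎

Lemmas 2 and 3 show that the algorithm answers correctly.

### Running time

There are $O(n^2)$ agents, including dummies. One scan of their sorted list for each pair $(a,b)$ computes all values of $d$ in $O(n^4)$ time.

Process the $O(n^3)$ triples $(a,b,m)$ by increasing $b-a$. Each triple has $O(n^2)$ candidate pairs $(x,p)$, with $q=m-p$, and each candidate is tested in constant time. The total is $O(n^5)$.

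To compute a partition, record one successful pair for each triple accepted by Merge. Tracing back from $(1,n,n)$ gives a binary tree with $n$ leaves. Carry out the construction of Lemma 2 along this tree. Even a naive implementation takes $O(n^2)$ time per node, and so $O(n^3)$ time in total. This proves Theorem 1. ∎

**Example.** Take three agents $A=[1,1]$, $B=[1,2]$ and $C=[2,3]$. Start accepts $(1,1,1)$, with the group $\{A\}$ and $d=2$. It also accepts $(2,2,2)$, with the group $\{C,\text{dummy}\}$ and $d=\infty$. Since $2\le2\le\infty$, these merge into $(1,2,3)$, and the newcomer $B$ replaces the dummy. A final merge with $(3,3,0)$ accepts $(1,3,3)$, with the partition $\{A\},\{B,C\}$.

## 3. A by-product: a faster algorithm

Apart from one comparison, Merge is a convolution. We use the following standard consequence of the fast Fourier transform [4, Chapter 30]. If $P$ and $Q$ are each contained in an interval of $t\ge2$ integers, then $P+Q=\{p+q:p\in P,\ q\in Q\}$ can be computed in $O(t\log t)$ time, with unit-cost arithmetic on words of logarithmic length.

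**Theorem 4.** *The bound in Theorem 1 can be improved to $O(n^4\log^2 n)$.*

*Proof.* Again proceed by increasing $b-a$. It suffices to perform all merges for fixed $a\le x<b$ in $O(n\log^2 n)$ time.

Create *left tokens* $p=0,\dots,n$ with keys $d(a,x,p)$, and *right tokens* $q=0,\dots,n$ with keys $d(x+1,b,q)$. Each family is already sorted by key. Interleave the two into one sorted sequence, keeping the order within each family and putting left tokens first on ties.

Mark the left token $p$ if $(a,x,p)$ is accepted and its key is at least $b$. Mark the right token $q$ if $(x+1,b,q)$ is accepted. By (1), we need exactly the sums $p+q\le n$ for which a marked left token $p$ precedes a marked right token $q$.

To find these sums within a segment of $t$ tokens, cut the segment in half and recurse on both halves. The remaining sums form $P+Q$, where $P$ consists of the marked left tokens in the first half and $Q$ of the marked right tokens in the second. The left tokens of a segment are consecutive integers, and so are its right tokens. Hence $P+Q$ takes $O(t\log t)$ time. The total cost satisfies
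$$C(t)=C(\lfloor t/2\rfloor)+C(\lceil t/2\rceil)+O(t\log t),$$
so $C(2n+2)=O(n\log^2 n)$.

Once the table is filled, a successful pair $(x,p)$ for each of the $n-1$ merges in the traceback is found by direct search in $O(n^2)$ time. The partition is then built as before. ∎
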